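\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Ranklocus}{\varUpsilon_{r}^{i,d-i}(\PP V)}
\newcommand{\cactus}[1]{\mathfrak{K}_{r}(#1)}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Catalecticant equations of secant varieties, commuting operators
and short Gorenstein algebras}
\author{Claude}
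\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nska and Buczy\'nski proved that the $r$-th secant variety of the $d$-th
Veronese embedding of $\PP^n$ is the zero set of catalecticant minors when
$d\ge 2r$ and either $r\le 10$ or $n\le 3$.
We give a short proof of this theorem in its full range.
Linear algebra replaces the theorems of Macaulay and Gotzmann, and also gives the
description of the cactus variety for all $r$ and $n$.
We include a proof of the required smoothability of Gorenstein algebras.
It uses the classical Pfaffian structure theory in codimension three, but no
classification of algebras, Hilbert schemes or computer calculations.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:}
secant variety, cactus variety, catalecticant, flat extension,
Gorenstein algebra, smoothability.\par}

\section{Introduction}\label{sec_intro}

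All schemes and algebras in this article are defined over $\CC$.
The catalecticant matrices of a sum of $r$ powers of linear forms have rank at
most $r$, and the same holds for limits of such sums.
Motivated by a question of Eisenbud, Buczy\'nska and Buczy\'nski \cite{BB14}
proved a converse for forms of high degree.
Our purpose is to give a simpler proof of their result.

\subsection{Secant varieties and catalecticant minors}

We begin with the statement and fix the notation afterwards.

\begin{thm}[{\cite[Thm~1.1]{BB14}}]\label{thm_main}
Let $V\simeq\CC^{n+1}$, $r\ge1$, $d\ge 2r$ and $r\le i\le d-r$.
Assume $r\le 10$ or $n\le 3$.
Then $\sigma_r(v_d(\PP V))$ is the set of common zeroes of the
$(r+1)\times(r+1)$ minors of the $i$-th catalecticant matrix.
\end{thm}

The proof occupies Sections~\ref{sec_operators} and \ref{sec_smooth}.

Write $S=\bigoplus_j S_j:=\Sym V^*$.
We regard $p\in S^dV$ as a linear functional on $S_d$, so that $v^d$ is the
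evaluation at $v\in V$.
The \emph{Veronese embedding} $v_d\colon \PP V\to\PP(S^dV)$ sends $[v]$ to $[v^d]$.
The \emph{secant variety} $\sigma_r(v_d(\PP V))$ is the closure of the set of
points $[v_1^d+\dots+v_r^d]$.
The \emph{$i$-th catalecticant matrix} $\Cat_i(p)$ is the matrix of the bilinear form
\[
  S_i\times S_{d-i}\to\CC,\qquad (f,g)\mapsto p(fg).
\]
We denote by $\Ranklocus$ the closed set of all $[p]$ with $\rk\Cat_i(p)\le r$.

\subsection{Catalecticant minors versus finite schemes}

As in \cite{BB14}, the argument has two steps.
The first one attaches a finite scheme to $p$, for arbitrary $r$ and $n$.
The \emph{cactus variety} $\cactus{v_d(X)}$ of $X\subset \PP V$ is the closure of
the union of the linear spans $\langle v_d(R)\rangle$ of finite subschemes
$R\subset X$ with $\deg R\le r$.

\begin{thm}[{\cite[Thm~1.5]{BB14}}]\label{thm_cactus}
Let $1\le r\le i\le d-r$ and $[p]\in\Ranklocus$.
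Then $[p]\in\langle v_d(R)\rangle$ for a finite Gorenstein scheme $R\subset\PP V$
of degree $\rk\Cat_i(p)$.
Consequently $\cactus{v_d(\PP V)}=\Ranklocus$ as sets.
\end{thm}

We prove this in Section~\ref{sec_operators}.
The effective version also follows, although Theorem~\ref{thm_main} does not need it.
The \emph{annihilator} $\Ann(p)\subset S$ is the homogeneous ideal with
$\Ann(p)_j=\{f\in S_j\mid p(fS_{d-j})=0\}$ for $j\le d$, and $\Ann(p)_j=S_j$ for $j>d$.

\begin{thm}[{\cite[Thm~1.6]{BB14}}]\label{thm_effective}
Let $r,i,d,p$ and $R$ be as in Theorem~\ref{thm_cactus}.
\begin{enumerate}
\item If $r\le k\le d-r+1$, then the forms of degree at most $k$ in $\Ann(p)$
      generate the saturated ideal of $R$.
\item If $Q\subset\PP V$ is a finite scheme with $\deg Q\le d-r+1$ and
      $[p]\in\langle v_d(Q)\rangle$, then $R\subset Q$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec_ideal}.

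In \cite{BB14} one starts from the ideal in (i).
Its Hilbert function is determined using Macaulay's bound and Gotzmann's
Persistence Theorem, and it is shown to be saturated using \cite[Cor.~C.18]{IK99}.
The results were later extended to arbitrary fields \cite{BJ17} and to
sufficiently ample embeddings \cite{BBF24}.
A scheme-theoretic version \cite{BK24} uses relative analogues of the theorems
of Macaulay and Gotzmann.
For $n\le2$ or $r\le 2$ and sufficiently large degrees, Agostini and Park
\cite{AP25} obtain the whole ideal of the secant variety from the geometry of
Hilbert schemes.

Here we construct the coordinate ring of $R$ first.
We find a linear form $z$ by which one can divide in a single degree of
$S/\Ann(p)$, and take the algebra generated by the operators $x/z$ for $x\in V^*$.
Questions of persistence and saturation then do not arise.

\begin{rem}
Both ingredients have predecessors.
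The existence of $z$ (Lemma~\ref{lem_z}) is a special case of the theorem of
Eakin and Sathaye \cite{ES76} and of Green's hyperplane restriction theorem
\cite{Gre89}; see \cite{Cav22}.
We prove this case directly in a few lines.
The commuting operators (Proposition~\ref{prop_algebra}) come from the flat
extension method \cite{CF96,LM09}, which is applied to tensor decomposition and
cactus rank in \cite{BCMT10,BBM14,BJR26}.
Our observation is that the hypothesis of Theorem~\ref{thm_cactus} forces the
flatness condition of that method to hold in a suitable affine chart.
\end{rem}

\subsection{Finite schemes versus distinct points}

The second step deforms $R$ to distinct points.
A \emph{finite algebra} is a commutative unital algebra $B$ of finite dimension.
It is \emph{Gorenstein} if the form $(a,b)\mapsto\lambda(ab)$ is nondegenerate
for some $\lambda\in B^*$.
It is a \emph{limit} of algebras $B_\nu$ if these can be identified with $B$ as
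vector spaces so that their multiplications converge to that of $B$.
It is \emph{smoothable} if it is a limit of algebras isomorphic to
$\CC\times\dots\times\CC$.

\begin{thm}[{\cite{CN09,CN11}}]\label{thm_smooth}
A finite Gorenstein algebra is smoothable if it has dimension at most $10$, or if
it is generated by three elements.
\end{thm}

This is quoted without proof in \cite[Prop.~6.1]{BB14}.
It is a substantial part of Theorem~\ref{thm_main}, so we prove it in
Section~\ref{sec_smooth}.
For dimension $10$ alone, the argument of Casnati and Notari \cite{CN11} goes
through twelve Hilbert functions, lists of normal forms and a computer
calculation of a tangent space.
The computer-free proof in \cite{CJN15} reaches dimension $13$, using symmetric
decompositions of Hilbert functions and ray families.
Beyond three generators, we only ask whether the annihilator of the square of the
maximal ideal is isotropic.
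If it is not, a point splits off.
If it is, the algebra is a limit of quadric sections of five concurrent lines.

\begin{rem}
For three generators we use the standard Pfaffian argument; compare \cite{KL80}
and \cite[Prop.~2.5]{CN09}.
The deformation in Lemma~\ref{lem_split} is a coordinate-free form of the
families written down case by case in \cite{CN11}; see also \cite{CENR10,CJN15}.
The grading found in Lemma~\ref{lem_ten} is a case of a theorem of Elias and Rossi
\cite{ER12}, and the sum of five cubes used there goes back to Sylvester.
We reprove both facts.
Apart from textbook algebraic geometry, the only results we use without proof are
the two statements on Pfaffians, (P1) and (P2), in Section~\ref{sec_smooth}.
\end{rem}

\subsection*{Overview}

Section~\ref{sec_operators} constructs a finite algebra from a catalecticant of
small rank.
Section~\ref{sec_smooth} smooths this algebra and completes the proof of
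Theorem~\ref{thm_main}.
Section~\ref{sec_ideal} identifies the ideal of $R$ and proves that $R$ is unique.

\section{Catalecticants and commuting operators}\label{sec_operators}

We first express linear spans in terms of algebras.
For a subscheme $R\subset\PP V$ with saturated ideal $I(R)$, the condition
$[p]\in\langle v_d(R)\rangle$ means $p(I(R)_d)=0$.
A finite subscheme $R=\Spec B$ lies in some affine chart $\{z=1\}$ with $z\in V^*$.
It is therefore given by a surjective homomorphism
\begin{equation}\label{equ_phi}
  \phi\colon S\to B,\qquad \phi(z)=1,
\end{equation}
and $I(R)_j=S_j\cap\ker\phi$.
Conversely, every such surjection onto a finite algebra defines a finite subscheme.
Thus $[p]\in\langle v_d(R)\rangle$ if and only if there is $\lambda\in B^*$ with
\begin{equation}\label{equ_lambda}
  p(f)=\lambda(\phi(f))\quad\text{for all } f\in S_d.
\end{equation}
In this case $\Cat_i(p)$ is a pullback of the form $\lambda(ab)$ on $B$, so
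\begin{equation}\label{equ_rank}
  \rk\Cat_i(p)\ \le\ \rk\bigl((a,b)\mapsto\lambda(ab)\bigr)\ \le\ \dim B.
\end{equation}
Since $\Ranklocus$ is closed, we obtain
\begin{equation}\label{equ_easy}
  \sigma_r(v_d(\PP V))\subset\cactus{v_d(\PP V)}\subset\Ranklocus.
\end{equation}

For the converse, fix $p\ne0$ and let $A:=S/\Ann(p)$.
By the definition of $\Ann(p)$, the pairing $A_j\times A_{d-j}\to\CC$ induced by
$p$ is perfect for $0\le j\le d$.
Hence $\dim A_j=\dim A_{d-j}=\rk\Cat_j(p)$, and for $0\le j<d$:
\begin{itemize}
\item[(a)] multiplication by a linear form is injective on $A_j$ if and only if
           it maps $A_{d-j-1}$ onto $A_{d-j}$;
\item[(b)] the linear forms that kill a given nonzero element of $A_j$ make up a
           proper subspace of $V^*$.
\end{itemize}

\begin{lemma}\label{lem_z}
If $1\le i\le d$ and $\dim A_i\le i$, then $zA_{i-1}=A_i$ for some $z\in V^*$.
\end{lemma}

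\begin{proof}
Suppose not.
By (a), every linear form kills a nonzero element of $A_{d-i}$.
For $k=0,\dots,i$ in turn we choose $z_k\in V^*$, and then a nonzero
$u_k\in A_{d-i}$, such that
\[
  z_{j+1}\cdots z_k\,u_j\ne0\ \text{ for all } j<k,
  \qquad\text{and}\qquad z_ku_k=0.
\]
This is possible: the elements $z_{j+1}\cdots z_{k-1}u_j$ are nonzero and have
degree less than $d$, so by (b) the form $z_k$ only has to avoid finitely many
proper subspaces.

For each $j$ the product $z_{j+1}\cdots z_i$ kills $u_{j+1},\dots,u_i$, but not $u_j$.
So $u_0,\dots,u_i$ are linearly independent, which contradicts $\dim A_{d-i}\le i$.
\end{proof}

\begin{prop}\label{prop_algebra}
Suppose $1\le i\le d/2$ and $zA_{i-1}=A_i$.
Then there are $B$, $\phi$ and $\lambda$ as in \eqref{equ_phi} and
\eqref{equ_lambda}, with $\dim B=\dim A_i$.
\end{prop}

\begin{proof}
Since $A$ is generated in degree one, $zA_j=A_{j+1}$ for all $j\ge i-1$.
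By (a), $z$ is injective on $A_j$ for $j\le d-i$, in particular on $A_{i-1}$ and $A_i$.
Thus $z\colon A_{i-1}\to A_i$ is bijective, and for $x\in V^*$ we may define
$M_x\in\End(A_{i-1})$ by
\[
  z\cdot M_x(a)=xa.
\]
Then $z^2M_xM_y(a)=xya=z^2M_yM_x(a)$.
As $z^2$ is injective on $A_{i-1}$, the operators commute.
So $x\mapsto M_x$ extends to a homomorphism $\phi\colon S\to\End(A_{i-1})$ with
$\phi(z)=1$.
Let $B$ be its image, and let $w:=z^{i-1}\in A_{i-1}$.

Applied to a product of linear forms with a factor $z$, the operator $M_x$
replaces this factor by $x$.
Therefore $\phi(g)w=g$ in $A_{i-1}$ for every $g\in S_{i-1}$, and the map
$B\to A_{i-1}$, $b\mapsto bw$, is surjective.
It is injective too, because $bw=0$ gives $b(A_{i-1})=bBw=Bbw=0$.
Hence $\dim B=\dim A_{i-1}=\dim A_i$.

Finally, for $g\in S_{i-1}$ and $h\in S_{d-i+1}$ the definition of the $M_x$ gives
\[
  z^{d-i+1}\cdot\phi(hg)w=z^{d-i+1}\cdot\phi(h)g=hg\quad\text{in }A_d.
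\]
Such products $hg$ span $S_d$, so $\lambda(b):=p(z^{d-i+1}\cdot bw)$ satisfies
\eqref{equ_lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cactus}]
Transposing the catalecticant if necessary, assume $i\le d/2$.
We have $\dim A_i\le r\le i$, so Lemma~\ref{lem_z} and
Proposition~\ref{prop_algebra} give a scheme $R=\Spec B$ of degree $\rk\Cat_i(p)$
with $[p]\in\langle v_d(R)\rangle$.
Both inequalities in \eqref{equ_rank} are now equalities.
Thus $\lambda(ab)$ is nondegenerate and $B$ is Gorenstein.
The equality of sets follows using \eqref{equ_easy}.
\end{proof}

\section{Smoothing Gorenstein algebras}\label{sec_smooth}

It follows from the definition that products and limits of smoothable algebras
are smoothable.
In the three lemmas below, $(B,\gm)$ is a finite local Gorenstein algebra and
$e:=\dim\gm/\gm^2$.
We fix $\lambda\in B^*$ such that $\lambda(ab)$ is nondegenerate, and
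orthogonality refers to this form.
For an ideal $J\subset B$ we have $J^\perp=\{a\mid aJ=0\}$, since
$\lambda(aJ)=\lambda(aJB)$.
In particular the socle $\{a\mid a\gm=0\}=\gm^\perp$ is a line, and $\lambda$ is
nonzero on it.

We use the following two classical results.
\begin{itemize}
\item[(P1)] Let $I$ be an ideal of height $3$ in a regular local ring $\ccO$,
  with $\ccO/I$ Gorenstein.
  Then for some $m\ge1$ the ideal $I$ is generated by the Pfaffians of order $2m$
  of a skew-symmetric matrix of size $2m+1$ over $\ccO$ \cite[Thm~2.1]{BE77}.
\item[(P2)] In the space $W$ of complex skew-symmetric matrices of size $2m+1$,
  the Pfaffians of order $2m$ define a reduced, irreducible, Cohen--Macaulay
  subscheme $Z$ of codimension $3$ \cite{KL80}.
\end{itemize}

\begin{lemma}\label{lem_three}
If $e\le3$, then $B$ is smoothable.
\end{lemma}

\begin{proof}
Write $B$ as a quotient of the local ring of $\CC^3$ at $0$, and take a matrix $M$
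as in (P1).
After multiplying $M$ by a unit, we may assume its entries are polynomials.
Consider
\[
  \pi\colon\CC^3\times Z\to W,\qquad (x,T)\mapsto T-M(x).
\]
The fibre over $0$ is the scheme $M^{-1}(Z)$, which has $\Spec B$ as a connected
component.
So $\pi$ restricts to a finite map $U\to D$ of analytic neighbourhoods, whose
fibre over $0$ is $\Spec B$.
By (P2), $U$ is Cohen--Macaulay of the same dimension as the smooth space $D$.
Hence $\pi_*\ccO_U$ is free near $0$, and $B$ is a limit of the algebras of nearby
fibres.
Since $\CC^3\times Z$ is reduced and has the dimension of $W$, a general fibre of
$\pi$ is reduced, by generic smoothness.
\end{proof}

\begin{lemma}\label{lem_split}
Suppose $y\in\gm$ satisfies $y\gm^2=0$ and $y^2\ne0$.
Then $B$ is a limit of non-local Gorenstein algebras.
\end{lemma}

\begin{proof}
Multiplication by $y$ maps $\gm$ onto the socle $\CC y^2$.
Its kernel $K\subset\gm$ is thus an ideal with $B=\CC\oplus\CC y\oplus K$, and
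$y^2\in K$.
For $t\in\CC$ define a commutative product $*$ on $B$ by changing one entry of the
multiplication table:
\[
  y*y:=y^2+ty,
\]
while the products with $1$ and with elements of $K$ stay the same.

It suffices to test associativity on triples from $\{y\}\cup K$.
It is clear for $(y,y,y)$ and for triples from $K$.
For a mixed triple both bracketings vanish, because $y*K=(y*y)*K=0$ and
$K*K\subset K$.

We have $y*(y*y)=t\,(y*y)$.
So for $t\ne0$ the element $t^{-2}(y*y)$ is an idempotent different from $0$ and
$1$, and $(B,*)$ is not local.
For small $t$ the form $\lambda(a*b)$ remains nondegenerate.
\end{proof}

\begin{lemma}\label{lem_ten}
If $e=4$ and $(\gm^2)^\perp=\gm^2$, then $B$ is smoothable.
\end{lemma}

\begin{proof}
We first show that $B$ is determined by a cubic form.
The hypotheses give $\dim\gm^2=5$, $\dim B=10$ and $\gm^4=0$.
Being isotropic of half the dimension, $\gm^2$ has an isotropic complement $L$ in $B$.
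Put $E:=L\cap\gm$.
Then $\gm=E\oplus\gm^2$, so $E$ generates $B$, and $\lambda(E^2)=0$.
Also $E^3=\gm^3$ lies in the socle, and it is nonzero since $\gm^2$ is too large
to lie in the socle.
Thus $\lambda\colon E^3\to\CC$ is an isomorphism, and
\[
  B=\CC\oplus E\oplus E^2\oplus E^3
\]
with summands of dimensions $1,4,4,1$.
An element of $E^2$ orthogonal to $E$ is orthogonal to all of $B$, so the form
identifies $E^2$ with $E^*$.
Define $c\in(S^3E)^*$ by $c(uvw):=\lambda(uvw)$.
Then $B$ is the graded algebra
\[
  B_c:=\CC\oplus E\oplus E^*\oplus\CC,\qquad
  u\cdot v=c(uv\,{-}),\quad u\cdot\xi=\xi(u)\qquad(u,v\in E,\ \xi\in E^*).
\]
These formulas define an algebra for every $c\in (S^3E)^*$, and its multiplication
depends continuously on $c$.
So it is enough to smooth $B_c$ for general $c$.
Such $B_c$ is generated by $E$, as this open condition holds for $B$.
The pairings of complementary degrees of $B_c$ are perfect, so then
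$B_c=\Sym E/\Ann(c)$.

A general $c$ equals $b_1^3+\dots+b_5^3$ for some $b_j\in E^*$, any four of which
are independent.
To see this, it suffices to check that the differential of $(b_j)\mapsto\sum b_j^3$
is surjective at one point.
Its image is the annihilator of the space of cubics on $E^*$ singular at all the $b_j$.
Take the four coordinate vectors and $(1,1,1,1)$.
A cubic singular at the first four is $\sum_j a_j\prod_{k\ne j}x_k$.
If it is singular at the fifth, then $\sum_{j\ne k}a_j=0$ for each $k$, so all
the $a_j$ vanish, as required.

Now write $\sum\mu_jb_j=0$ with all $\mu_j\ne0$, and choose $q\in S^2E$ with
$q(b_j)=\mu_j$ for all $j$.
Such $q$ exists, since a product of two linear forms can vanish at any four of the
$b_j$ without vanishing at the fifth.
Let $Y\subset E^*$ be the reduced union of the five lines $\CC b_j$.
The map $q\colon Y\to\CC$ has degree two on each line.
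So it is finite and flat, and each fibre over $t\ne0$ consists of ten reduced points.
The algebra of the fibre over $0$,
\[
  C:=\Sym E/\bigl(I(Y)+(q)\bigr),
\]
is therefore smoothable of dimension $10$.
The functional $c$ vanishes on $I(Y)_3$, and $c(qu)=\sum\mu_j\,b_j(u)=0$ for $u\in E$.
Hence $I(Y)+(q)\subset\Ann(c)$, and $C$ surjects onto $B_c$.
Both have dimension $10$, so $B_c\simeq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
We use induction on $\dim B$.
A non-local $B$ is a product of smaller algebras satisfying the same hypotheses,
so we may assume $B$ is local.
By Lemma~\ref{lem_three} we may also assume $e\ge4$, and hence $\dim B\le10$.
Then $\gm^2\ne0$, because the socle is a line.
So the ideal $N:=(\gm^2)^\perp$ is contained in $\gm$, and $\dim N=e+1$.

If $\lambda(y^2)\ne0$ for some $y\in N$, then by Lemma~\ref{lem_split} the algebra
$B$ is a limit of products of smaller Gorenstein algebras.
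These are smoothable by induction.
Otherwise $N$ is isotropic, that is $N\subset N^\perp=\gm^2$, and
\[
  10\le 2(e+1)\le (e+1)+\dim\gm^2=\dim B\le10.
\]
Thus $e=4$ and $N=\gm^2$, and Lemma~\ref{lem_ten} applies.
\end{proof}

It remains to turn a smoothing of the algebra into an approximation of $p$ by
sums of powers.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
One inclusion is \eqref{equ_easy}.
For the other, let $[p]\in\Ranklocus$.
Theorem~\ref{thm_cactus} gives a Gorenstein algebra $B$ of dimension $s\le r$,
with $\phi$ and $\lambda$ as in \eqref{equ_phi} and \eqref{equ_lambda}.
As a quotient of $S/(z-1)$, it is generated by $n$ elements.
By Theorem~\ref{thm_smooth}, its multiplication is a limit of multiplications
$*_\nu$ with $(B,*_\nu)\simeq\CC^s$.
Keep the linear maps $\phi|_{V^*}$ and $\lambda$ fixed, and define $p_\nu\in S^dV$ by
\[
  p_\nu(x_1\cdots x_d):=\lambda\bigl(\phi(x_1)*_\nu\dots*_\nu\phi(x_d)\bigr),
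  \qquad x_1,\dots,x_d\in V^*.
\]
Then $p_\nu\to p$.
Under an isomorphism $(B,*_\nu)\simeq\CC^s$, the map $\phi|_{V^*}$ becomes
$x\mapsto(x(v_1),\dots,x(v_s))$ for some $v_j\in V$, and $\lambda$ has some
coordinates $c_1,\dots,c_s$.
So $p_\nu=c_1v_1^d+\dots+c_sv_s^d$, and $[p]\in\sigma_r(v_d(\PP V))$.
\end{proof}

\begin{rem}
Using \cite{CJN15} in place of Theorem~\ref{thm_smooth}, the same argument gives
the known extension to $r\le13$.
We do not reprove smoothability in dimensions $11$, $12$ and $13$.
For $r\ge14$ and $n\ge6$ the conclusion of Theorem~\ref{thm_main} is false
\cite[Thm~1.2]{BB14}.
\end{rem}

\section{Ideal and uniqueness of the finite scheme}\label{sec_ideal}

Theorem~\ref{thm_effective} requires only the familiar regularity bound for finite
schemes, whose proof we recall.

\begin{lemma}\label{lem_reg}
Let $R=\Spec B\subset\PP V$ be a finite scheme of degree $s\ge1$, with $\phi$ as
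in \eqref{equ_phi}.
Then $\phi(S_j)=B$ for $j\ge s-1$, and $I(R)$ is generated in degrees at most $s$.
\end{lemma}

\begin{proof}
We have $\phi(S_{j+1})=\phi(S_1)\phi(S_j)$ and $1\in\phi(S_1)$.
So the spaces $\phi(S_j)$ increase strictly until they reach $B$, which proves the
first claim.

Let $J\subset I(R)$ be the ideal generated by the forms of degree at most $s$ in $I(R)$.
The first claim gives $S_s=zS_{s-1}+J_s$.
Hence $z$ maps $(S/J)_j$ onto $(S/J)_{j+1}$ for all $j\ge s-1$.
For these $j$ we get $\dim(S/J)_j\le s=\dim(S/I(R))_j$, so $J=I(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_effective}]
Take $B$, $\phi$ and $\lambda$ for $R$ as in \eqref{equ_phi} and \eqref{equ_lambda}.
By \eqref{equ_rank} the form $\lambda(ab)$ is nondegenerate.
Let $f\in S_j$ with $j\le d-r+1$.
Lemma~\ref{lem_reg} gives $\phi(S_{d-j})=B$, so
\[
  f\in\Ann(p)\iff\lambda(\phi(f)B)=0\iff\phi(f)=0\iff f\in I(R).
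\]
Since $I(R)$ is generated in degrees at most $r$, this proves (i).

In (ii), the condition $p(I(Q)_d)=0$ implies $I(Q)\subset\Ann(p)$.
By Lemma~\ref{lem_reg}, $I(Q)$ is generated in degrees at most $d-r+1$, where
$\Ann(p)$ agrees with $I(R)$.
Thus $I(Q)\subset I(R)$, that is $R\subset Q$.
\end{proof}

\begin{rem}
The last paragraph applies equally to any subscheme $X\subset\PP V$ in place of $Q$,
provided $I(X)$ is generated in degrees at most $d-r+1$.
For such $X$ and $r\le i\le d-r$ we obtain the equality of sets
\[
  \cactus{v_d(X)}=\Ranklocus\cap\langle v_d(X)\rangle.
\]
This is the conclusion of \cite[Thm~1.8]{BB14}, where the bound on $d$ is expressed
through the Gotzmann number of $X$.
\end{rem}

\end{document}
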